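\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Charge and Flux Correlations in Chern-Simons Theory with Fermions
beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

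\begin{document}
\maketitle

\begin{abstract}
Abelian Chern-Simons theory coupled to a massive continuum Dirac fermion is
constructed in infinite volume, with an ultraviolet cutoff on the gauge field
only. The full fermion determinant is kept. For every charge $e$ and coefficient
$\theta$ with $\vartheta=\theta+e^2/4\pi\neq0$, the correlation functions are
given by an expansion which converges when the fermion mass is large. Their
infrared scaling limit is pure Chern-Simons theory with coefficient exactly
$\vartheta$, which is a nonperturbative form of the Coleman-Hill theorem. The
braiding phase of lines carrying charge and magnetic flux is obtained with an
exponentially small error. Local correlations decay exponentially and the
Fredenhagen-Marcu order parameter vanishes, so that neither charge nor flux
condenses.
\end{abstract}

\section{Introduction}

A Chern-Simons field attaches magnetic flux to charge and so turns charged
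particles into anyons. When it is coupled to dynamical fermions, one would like
to know the exact statistics of these composites and whether they condense.

Marino \cite{mar} addressed both questions at leading order in the inverse
fermion mass $1/M$. He introduced charge and flux operators $\sigma$ and $\mu$,
found anyonic statistics for their product, and interpreted the nonzero large
distance limit of its two-point function as condensation. At that order the
fermions only shift the Chern-Simons coefficient \cite{red}. Coleman and Hill
\cite{ch} showed that no further shift occurs at any order of perturbation
theory. Lemes et al.\ \cite{lem} showed, also order by order, that local
interactions built from the field strength leave the linking of two loops
unchanged. Neither argument controls the sum of the series.

The nonperturbative results closest to this problem concern other models.
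Fr\"ohlich and Marchetti \cite{fm} constructed anyons in lattice Higgs models.
The Hall conductance is known to be stable under short range interactions of
lattice fermions \cite{gmp}. Recently Bachmann, Goller and Porta \cite{bgp}
derived the braiding of fluxes in a weakly interacting Chern insulator coupled to
a $\Z_2$ gauge field with conserved plaquette fluxes. Dimock \cite{dim} has
treated the ultraviolet stability of three-dimensional QED in finite volume.

Here we solve the infrared problem for the model of \cite{mar} at large finite
$M$, without truncating in $1/M$ or in the coupling. We prove that the infinite
volume limit exists, identify its scaling limit, compute the braiding phases, and
rule out condensation. To our knowledge this is the first proof of the
Coleman-Hill property, for Dirac fermions and a fluctuating Chern-Simons field,
which goes beyond formal power series. The gauge field is noncompact, and its
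ultraviolet cutoff is kept fixed.

There are three obstacles. The Chern-Simons weight is complex, its propagator has
long range, and the derivative expansion of the determinant fails for strong
fields. Section 2 deals with the first two in the pure gauge theory. Section 3
gives a representation of the determinant valid for fields of any strength,
proves the main theorem, and draws the consequences. It also shows that the
correlation function studied in \cite{mar} does not depend on the fermions at
all. Section 4 discusses the scope of the results. The longer estimates are in
four Appendixes.

\section{Pure Chern-Simons Theory}

\subsection{The Regularized Field}

We work in euclidean $\mathbb R^3$. We write $(u,v)=\int u\cdot v$, without
complex conjugation, and $\cu^{-1}=\cu\,(-\Delta)^{-1}$. The weight
$\exp\{\frac{i\vartheta}{2}(A,\cu A)\}$, with $\vartheta\ne0$ real, has the
propagator $(i/\vartheta)\cu^{-1}$. To regularize it, fix $g>0$ and a real,
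smooth, radial function $\rho$ of integral one, supported in $|x|<1/2$. Let $R$
be convolution with $\rho$ and take the propagator
\be
D=g^2R^2+\frac{i}{\vartheta}R^4\cu^{-1}.
\label{D}
\ee
On transverse fields of small momentum,
$D^{-1}=-i\vartheta\cu+\vartheta^2g^2\cu^2+O(\cu^3)$. The regulator therefore
consists of a Maxwell term and gauge invariant terms with more derivatives. It
does not alter $\vartheta$.

Equivalently, $A=gRu$, where the real field $u$ has covariance $1+iK$ and
\be
K=(\vartheta g^2)^{-1}R^2\cu^{-1}
\ee
is real and symmetric. Let $Y$ be a bounded open set and
$s\in L^2(Y;\mathbb C^3)$. In Appendix A we construct a finite complex measure
$\nu^s_Y$ such that
\be
\int \E^{i(\phi,u)}\,d\nu_Y^s
=\exp\{i(\phi,s)-\tfrac12(\phi,(1+iK)\phi)\}
\label{char}
\ee
for real $\phi$ supported in $Y$. The measures $\nu^0_Y$ are consistent as $Y$
grows. They define an expectation $\nu(F)$ for functionals $F$ of the smooth
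field $A$ in a bounded region.

\subsection{Wilson Lines}

By a \emph{current} $J$ we mean a real, compactly supported, divergence free
vector distribution. An oriented loop $L$ is identified with its unit current.
Put $W(J)=\E^{i(A,J)}$. From (\ref{char}) we get $\nu(W(J))=\E^{-(J,DJ)/2}$ and
\be
\nu^J(F):=\frac{\nu(F\,W(J))}{\nu(W(J))}=\nu_Y^{s}(F),\qquad s=(i-K)gRJ,
\label{nuJ}
\ee
whenever $F$ depends only on $u$ in $Y$. We fix an arbitrary $\beta>0$ and call
$J$ \emph{admissible} if $\|RJ\|_\infty\le\beta$.

The reason for the choice (\ref{D}) is that
\be
\cu DJ=g^2R^2\cu J+\frac i\vartheta R^4J
\label{range}
\ee
vanishes at distance $\ge2$ from $\supp J$. In particular, two loops more than
$2$ apart satisfy
\be
(L,DL')=\frac i\vartheta\Lk(L,L').
\label{link}
\ee
Indeed, the first term of $D$ does not contribute, and the second averages the
Gauss linking integral over translates of $L'$ which never meet $L$.

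\subsection{Correlation Functions}

For $j\in\Z^3$ let $Q_j$ be the half-open unit cube centered at $j$. Let $U_j$
and $Y_j$ be the open cubes with the same center and sides $4$ and $5$. For a
finite $X\subset\Z^3$ put $U_X=\bigcup_{j\in X}U_j$ and
$Y_X=\bigcup_{j\in X}Y_j$. The field $A$ in $U_X$ depends only on $u$ in $Y_X$.
Two sites are adjacent if $|j-j'|_\infty=1$, and connectedness refers to this
relation. The number of cubes $Q_j$ meeting $\supp J$ is denoted by $N(J)$.
Anticipating the coupling to a charge $e$, we set
\be
\alpha=eA,\qquad f_j=\sup_{U_j}|\cu\alpha| .
\ee

The following bound, proved in Appendix A, replaces positivity of the measure.

\begin{lemma}\label{mom}
There are $\lambda>0$ and $C_1$, depending only on $e,\vartheta,g,\rho,\beta$,
such that for every finite $X$
\be
\int\exp\Big\{\lambda\sum_{j\in X}f_j^2\Big\}\,d|\nu^s_{Y_X}|\le \E^{C_1|X|}.
\ee
This holds if $s=(i-K)gRJ$ with $J$ admissible, and also if $|s|\le1$ on $Y_X$.
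\end{lemma}

For connected $X$, call a functional \emph{local on $X$} if it depends only on
$A$ in $U_X$ and is invariant under the gauge transformations of $U_X$. It is then
a function of the holonomies $(A,L)$ around countably many closed polygons
$L\subset U_X$. Two such functionals may be correlated at any distance, because
their supports may be linked. We say that $X$ and $X'$ \emph{interlace}, and write
$X\sim X'$, if
\be
\dist(X,\conv X')\le10\quad\hbox{and}\quad\dist(X',\conv X)\le10,
\label{inter}
\ee
where $\conv$ denotes the convex hull. Both conditions are required; this is what
will make the expansion converge.

\begin{lemma}\label{fac}
Let $F$ and $F'$ be products of functionals local on $X_1,\dots,X_k$ and on
$X'_1,\dots,X'_l$ respectively, and assume that the integrals below exist.

(a) If no $X_i$ interlaces any $X'_j$, then $\nu^J(FF')=\nu^J(F)\,\nu^J(F')$.

(b) If $\dist(\supp J',\conv X_i)>10$ for all $i$, then
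$\nu^{J+J'}(F)=\nu^J(F)$.
\end{lemma}

\begin{proof}
The joint characteristic function of the holonomies under $\nu^J$ is Gaussian,
with covariances $(L,DL')$ and means $i(L,DJ)$. Let $L\subset U_X$ and
$L'\subset U_{X'}$, where, say, $\dist(X',\conv X)>10$. The loop $L$ bounds a cone
inside $\conv U_X$, and the distance from this cone to $L'$ exceeds
$10-4\sqrt3>2$. Stokes' theorem and (\ref{range}) give $(L,DL')=0$. Hence the
characteristic function factorizes, and so does the complex measure which it
determines. In case (b) the same argument gives $(L,DJ')=0$.
\end{proof}

\section{Chern-Simons Theory with Fermions}

\subsection{The Fermionic Determinant}

Let $\gamma_k=-\tau_k$, where $\tau_k$ are the Pauli matrices, and let
\be
\cD_\alpha=\gamma\cdot(\nabla+i\alpha),\qquad G_m(\alpha)=(\cD_\alpha+m)^{-1}.
\ee
Integrating out a fermion of mass $M$ gives the weight
$\exp\{\frac{i\theta}2(A,\cu A)+\Gamma(\alpha)\}$, where $\Gamma$ is the logarithm
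of the renormalized determinant of $\cD_\alpha+M$. We take $M>0$; the other sign
follows by a reflection. For smooth, compactly supported $\alpha$,
\be
\Gamma(\alpha)=\frac{i}{8\pi}(\alpha,\cu\alpha)
-\int_M^\infty dm\,(m-M)^3\,\Tr\big[G_m(\alpha)^4-G_m(0)^4\big].
\label{det}
\ee
We check at the end of Appendix C that this is the usual determinant. The first
term is the induced Chern-Simons action \cite{red}. It replaces $\theta$ by
\be
\vartheta=\theta+\frac{e^2}{4\pi}.
\ee
(The shift is written as $e^2/8\pi$ in \cite{mar}. Another choice of the finite
Chern-Simons counterterm only redefines $\theta$.) The second term contains all the
higher orders in $1/M$. It is controlled by the next lemma, which is proved in
Appendixes B and C and places no restriction on the size of the field.

\begin{lemma}\label{pol}
There are absolute constants $C_0,M_*$ with the following property. For
$M\ge M_*$, the second term of (\ref{det}) equals $\sum_Xv(X;\alpha)$, where $X$
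runs over the finite connected subsets of $\Z^3$. Each $v(X;\cdot)$ is defined for
all smooth $\alpha$, is local on $X$, is even, vanishes at $\alpha=0$, and
satisfies
\be
|v(X;\alpha)|\le\Big(\frac{C_0}{M}\Big)^{|X|}\Big(1+\sum_{j\in X}f_j^2\Big).
\label{vb}
\ee
\end{lemma}

We regularize the two Chern-Simons terms together by (\ref{D}), and impose free
boundary conditions on the rest. For a finite $\Lambda\subset\Z^3$ the theory is
thus
\be
\la F\ra_\Lambda=\frac{\nu(F\,\E^{V_\Lambda})}{\nu(\E^{V_\Lambda})},\qquad
V_\Lambda=\sum_{X\subset\Lambda}v(X;eA).
\label{model}
\ee
We write $\la F\ra$ for the limit $\Lambda\uparrow\Z^3$.

\subsection{Operators Carrying Charge and Flux}

This subsection identifies the quantities to be computed. It uses changes of
variable in the unregularized functional integral, as \cite{mar} does. The proofs
of the two theorems below do not depend on it.

An operator carrying charge and flux inserts a factor $\E^{i(A,J)}$ and adds an
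external field $\Xi$ to the gauge field seen by the fermions. With $A'=A+\Xi$,
\begin{multline}
\frac{\theta}{2}(A,\cu A)+(A,J)\\
=\frac{\theta}{2}(A',\cu A')+(A',J-\theta\cu\Xi)
+\frac\theta2(\Xi,\cu\Xi)-(\Xi,J).
\label{shift}
\end{multline}
The determinant depends only on $A'$. Every such correlation function is therefore
an explicit factor times $\la W(J-\theta\cu\Xi)\ra$.

Consider first the mixed correlation function in Eq.~(3.11) of \cite{mar}. It
involves two open lines $L_1,L_2$, with
$\Xi=iaL_1+b\cu^{-1}L_2$ and $J=\theta(ia\cu L_1+bL_2)$. In the Landau gauge only
the transverse part of $J$ matters, and this part is exactly $\theta\cu\Xi$. The
Wilson factor disappears. Continuing analytically from imaginary $a$, we find
\be
\la\sigma\mu\,\sigma^\dagger\mu^\dagger\ra
=\exp\Big\{-\frac{i\theta}{2}(\Xi,\cu\Xi)\Big\}
\label{triv}
\ee
for all $e$ and $M$. This is the value in the theory without fermions. The terms
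proportional to $e^2$ in Eq.~(3.16) of \cite{mar} cancel when the part of the
induced action quadratic in $\Xi$ is kept in full. Since (\ref{triv}) holds for
any gauge invariant matter, in any phase, its large distance limit cannot detect
condensation. The mechanism is the familiar equivalence of vortex and Wilson lines
in abelian Chern-Simons theory \cite{vort}.

The dynamics is probed by lines with independent charge $q$ and flux $b$. Let
$\varphi_{q,b}(L)$ be the insertion $J=qL$, $\Xi=b\cu^{-1}L$, for a loop $L$. We
let the regulator act on the total field $A'$. By (\ref{shift}), this means that
in the regularized theory we define
\begin{multline}
\Big\la\prod_r\varphi_{q_r,b_r}(L_r)\Big\ra=
\exp\Big\{i\sum_{r<t}(\theta b_rb_t-q_rb_t-q_tb_r)\Lk(L_r,L_t)\Big\}\\
\times\Big\la W\Big(\sum_r(q_r-\theta b_r)L_r\Big)\Big\ra ,
\label{phi}
\end{multline}
where a self-linking phase has been absorbed into each operator. The operator
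$\mu$ of \cite{mar} corresponds to $q=\theta b$.

\subsection{The Correlation Functions}

We now come to the main result. Constants $C$ in this section may depend on
$e,\vartheta,g,\rho,\beta$, but not on $M$, $\Lambda$ or the currents.

\begin{theorem}\label{main}
Let $e$ and $\theta$ be real, with $\vartheta=\theta+e^2/4\pi\ne0$. There is an
$M_0$, depending only on the constants $\lambda,C_1$ of Lemma \ref{mom}, such that
the following holds for $M>M_0$. The denominator in (\ref{model}) never vanishes.
For every admissible $J$ the infinite volume limit exists, and
\be
\la W(J)\ra=\exp\{-\tfrac12(J,DJ)+E(J)\},\qquad
|E(J)|\le\frac CM\,N(J)\,\|RJ\|_\infty^2 .
\label{one}
\ee
If the supports of two admissible currents are at distance $d>2$, then
\be
|E(J+J')-E(J)-E(J')|\le C\,N(J)\Big(\frac{M_0}{M}\Big)^{d/22}.
\label{two}
\ee
\end{theorem}

We shall use the theorem of Koteck\'y and Preiss \cite{kp} in the following form.
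Consider a countable set of polymers $P$ with sizes $\|P\|\ge0$, complex
activities $z(P)$, and a reflexive, symmetric incompatibility relation $\sim$.
Suppose that, for some $0<\delta\le1$ and all $P$,
\be
\sum_{P'\sim P}|z(P')|\,\E^{\|P'\|}\delta^{-\|P'\|}\le\|P\| .
\label{kp1}
\ee
Then the partition function of any finite set of polymers is nonzero. Its
logarithm is $\sum_\cC\Phi(\cC)$, the sum being over the clusters of that set,
that is, its subsets connected under $\sim$. The weight $\Phi(\cC)$ is an analytic
function of the activities of the polymers in $\cC$ alone. With
$\|\cC\|=\sum_{P\in\cC}\|P\|$, it satisfies
\be
\sum_{\cC\sim P}|\Phi(\cC)|\,\delta^{-\|\cC\|}\le\|P\| .
\label{kp2}
\ee

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: polymers.} A polymer $P$ is a finite nonempty family of distinct
connected sets which is itself connected under interlacing. Its size is
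$\|P\|=\sum_{X\in P}|X|$. Write $P\sim P'$ if a member of $P$ interlaces a member
of $P'$. Expand $\E^{V_\Lambda}=\prod_X[1+(\E^{v(X)}-1)]$ and split each resulting
family into polymers. By Lemma \ref{fac}(a), $\nu^J(\E^{V_\Lambda})$ is the
partition function of the polymers in $\Lambda$, with activities
\be
z^J(P)=\nu^J(F_P),\qquad F_P=\prod_{X\in P}(\E^{v(X)}-1).
\ee

At most $c^n$ connected sets of size $n$ contain a given site, with $c$ absolute.
We can therefore choose $p$ with $2\sum_{X\ni0}p^{-|X|}\le\lambda$. Let
$M\ge pC_0$ and $y_X=1+\sum_{j\in X}f_j^2$. From (\ref{vb}),
$|\E^v-1|\le|v|\E^{|v|}$ and $x\le \E^x$, we obtain
\[
|\E^{v(X)}-1|\le(pC_0/M)^{|X|}\exp\{2p^{-|X|}y_X\}.
\]
The members of $P$ are distinct, so
\[
|F_P|\le(pC_0/M)^{\|P\|}\exp\Big\{\lambda\sum_{j\in\cup P}(1+f_j^2)\Big\}.
\]
For either kind of $s$ allowed in Lemma \ref{mom}, it follows that
\be
\int|F_P|\,d|\nu^s_{Y_{\cup P}}|\le\epsilon^{\|P\|},\qquad
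\epsilon=pC_0\,\E^{\lambda+C_1}/M .
\label{act}
\ee

\emph{Step 2: convergence.} If $X'\sim X$ and $|X'|=n$, then some site of $X$ is
within $10$ of $\conv X'$, which has diameter at most $\sqrt3\,n$. The number of
such $X'$ is thus at most an absolute constant times $|X|n^3c^n$. This count
involves $|X|$, and not the volume of the hull of $X$. Hence there is an absolute
$\eta\in(0,1)$ with
\[
\sum_{X'\sim X}(3\eta)^{|X'|}\le|X| .
\]
Let $T_k(X)$ be the sum of $\eta^{\|P\|}$ over the polymers having a spanning tree
of depth at most $k$ rooted at $X$. Then $T_0(X)=\eta^{|X|}$ and
$T_{k+1}(X)\le\eta^{|X|}\exp\sum_{X'\sim X}T_k(X')$. By induction,
\be
\sum_{P\ni X}\eta^{\|P\|}\le(3\eta)^{|X|},\qquad\hbox{and hence}\qquad
\sum_{P'\sim P}\eta^{\|P'\|}\le\|P\| .
\label{tree}
\ee
Put $\delta=3\epsilon/\eta$, and choose $M_0\ge\max(M_*,pC_0)$ so that
$2\delta\le M_0/M$. Then (\ref{act}) and (\ref{tree}) imply (\ref{kp1}). Apply
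(\ref{kp2}) to the polymer whose only member is $\{j\}$. For the clusters which
cover the site $j$, this gives
\be
\sum_{\cC\ni j,\ \|\cC\|=n}|\Phi^J(\cC)|\le\delta^n .
\label{pin}
\ee

\emph{Step 3: the limit.} By (\ref{nuJ}), $\la W(J)\ra_\Lambda$ equals
$\E^{-(J,DJ)/2}$ times the exponential of
\be
E_\Lambda(J)=\sum_{\cC\ \mathrm{in}\ \Lambda}[\Phi^J(\cC)-\Phi^0(\cC)] .
\ee
By Lemma \ref{fac}(b), a cluster contributes only if the hull of one of its sets
is within $10$ of $\supp J$. If the cluster has size $n$, it must then cover one
of at most $Cn^3N(J)$ sites. By (\ref{pin}), the sum converges absolutely to a
limit $E(J)$, and
\be
|E_\Lambda(J)|\le C\delta\,N(J)
\label{crude}
\ee
with an absolute constant.

\emph{Step 4: proof of (\ref{two}).} The current $J+J'$ is admissible, since $RJ$
and $RJ'$ have disjoint supports. By Lemma \ref{fac}(b), the combination
$\Phi^{J+J'}-\Phi^J-\Phi^{J'}+\Phi^0$ vanishes on $\cC$ unless $\cC$ contains a
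chain $X_1\sim\dots\sim X_k$ of distinct sets with $\conv X_1$ within $10$ of
$\supp J$ and $\conv X_k$ within $10$ of $\supp J'$. In that case
\[
d\le10(k+1)+\sqrt3\sum_i|X_i|\le22\,\|\cC\| .
\]
The left side of (\ref{two}) is therefore at most
$CN(J)\sum_{n\ge d/22}n^3\delta^n\le CN(J)(2\delta)^{d/22}$.

\emph{Step 5: proof of (\ref{one}).} Fix $n$ and put $h=gRJ$. If $\|P\|\le n$, the
set $Y=Y_{\cup P}$ lies in a ball of radius $Cn$. Since $h$ is divergence free,
$\cu Kh=R^2h/\vartheta g^2$, which is bounded by $C\|RJ\|_\infty$. Passing to the
radial gauge in the ball, we write $Kh=\nabla\chi+h'$, with $\chi$ real and
$|h'|\le Cn\|RJ\|_\infty$ on $Y$. A translation of $u$ by $\nabla\chi$ is a gauge
transformation of $A$ and leaves $F_P$ unchanged. Thus
\[
z^J(P)=\nu_Y^{s_P}(F_P),\qquad s_P=ih-h',\qquad
|s_P|\le r^{-1}:=Cn\|RJ\|_\infty .
\]
For complex $t$ define $z_t(P)=\nu_Y^{ts_P}(F_P)$ if $\|P\|\le n$, and $z_t(P)=0$
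otherwise. For $|t|\le r$ these activities obey (\ref{act}), so their cluster
weights $\Phi_t$ obey (\ref{pin}). They are analytic in $|t|<r$ by Morera's
theorem, because the density (\ref{dens}) is analytic in $t$. They are even in
$t$, because $F_P$ is even in $u$.

On clusters of size $n$ we have $\Phi_1=\Phi^J$ and $\Phi_0=\Phi^0$. The vector
$(\Phi_t(\cC)-\Phi_0(\cC))$, indexed by the clusters in (\ref{pin}), has a double
zero at $t=0$ and $\ell^1$ norm at most $2\delta^n$. If $r>1$, the Schwarz lemma
gives
\[
\sum_{\cC\ni j,\ \|\cC\|=n}|\Phi^J(\cC)-\Phi^0(\cC)|\le2\delta^nr^{-2}.
\]
If $r\le1$, the same bound follows directly from (\ref{pin}). Summing over $j$ and
$n$ as in Step 3, we get $|E(J)|\le CN(J)\|RJ\|_\infty^2\sum_{n\ge1}n^5\delta^n$.
Since $\delta<1/2$ and $\delta=C/M$, this is (\ref{one}).
\end{proof}

\subsection{Statistics and the Absence of Condensation}

Throughout this subsection the hypotheses of Theorem \ref{main} are in force.

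\begin{corollary}\label{scal}
Let $J$ be a smooth current and $J_\ell(x)=\ell^{-2}J(x/\ell)$. As
$\ell\to\infty$ at fixed $M$,
\be
\la W(J_\ell)\ra=\exp\Big\{-\frac{i}{2\vartheta}(J,\cu^{-1}J)+O(\ell^{-1})\Big\}.
\ee
\end{corollary}

\begin{proof}
We have $\|RJ_\ell\|_\infty=O(\ell^{-2})$ and $N(J_\ell)=O(\ell^3)$. So $J_\ell$
is admissible for large $\ell$, and $E(J_\ell)=O(\ell^{-1})$ by (\ref{one}). The
first term of $D$ contributes $O(\ell^{-1})$. In the second,
$(J_\ell,\cu^{-1}J_\ell)$ is independent of $\ell$, and the factor $R^4$ changes
it by $O(\ell^{-2})$.
\end{proof}

The whole generating functional, including self-linking, thus tends to that of
pure Chern-Simons theory. Its coefficient $\theta+e^2/4\pi$ receives no
correction, either from a power of $1/M$ or from a term smaller than every power.

\begin{corollary}\label{braid}
Let $L,L'$ be loops at distance $d>2$, with $(q-\theta b)L$ and
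$(q'-\theta b')L'$ admissible. Then
\be
\frac{\la\varphi_{q,b}(L)\,\varphi_{q',b'}(L')\ra}
{\la\varphi_{q,b}(L)\ra\la\varphi_{q',b'}(L')\ra}
=\exp\Big\{i\Theta\Lk(L,L')+O\big(N(L)(M_0/M)^{d/22}\big)\Big\},
\ee
where
\be
\Theta=\theta bb'-qb'-q'b-\frac{(q-\theta b)(q'-\theta b')}{\theta+e^2/4\pi}.
\ee
\end{corollary}

\begin{proof}
Insert (\ref{one}) in (\ref{phi}), and use (\ref{link}) and (\ref{two}).
\end{proof}

For two charges $\Theta=-qq'/\vartheta$. For the lines of \cite{mar},
$\Theta=-\theta bb'$, in agreement with (\ref{triv}). For two pure fluxes
$\Theta/bb'=(1/\theta+4\pi/e^2)^{-1}$. This is the composition rule for Hall
coefficients familiar from fermionic Chern-Simons theory \cite{lf}, which is exact
in the present model.

We turn to condensation. The signal of a flux condensate is its Goldstone mode, a
massless photon \cite{kre}. For $J=\cu\phi$ we have $W(J)=\E^{i(\cu A,\phi)}$, and
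two such currents with disjoint, distant supports of $\phi$ have $(J,DJ')=0$. By
(\ref{two}), the connected correlations of these functions of the field strength
decay exponentially. There is no such mode.

For charge we use the criterion of Fredenhagen and Marcu \cite{fmar}. Let $L$ be a
self-avoiding path of $|L|$ steps between adjacent sites, from $y$ to $x$. Let
$\xi,\xi'$ be normalized spinors supported in $Q_x,Q_y$. Let $\chi_j(z)$ be the
integral of $\alpha$ along the segment from $j$ to $z$. After the fermions are
integrated out, the smeared, gauge invariant form of
$\psi(x)\,\E^{ie\int_LA}\,\bar\psi(y)$ is
\be
O_L=\E^{i\int_L\alpha}\,
\big(\bar\xi,\ \E^{i\chi_x}G_M(\alpha)\E^{-i\chi_y}\xi'\big).
\ee
In finite volume, $G_M$ is given by the walk expansion (\ref{walk}), restricted to
walks in $\Lambda$. The following is proved in Appendix D.

\begin{theorem}\label{ferm}
Take $\beta\ge\beta_\rho|e|$, where $\beta_\rho$ depends only on $\rho$. After
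increasing $M_0$, the limit $\la O_L\ra$ exists, and for $|x-y|_\infty\ge2$
\be
|\la O_L\ra|\le C\exp\{C|L|-M|x-y|/200\}.
\ee
\end{theorem}

Let $S$ be a lattice square of even side $r$, and let $L$ be the half of $S$
between the midpoints of two opposite sides. By (\ref{one}) and (\ref{crude}), the
perimeter law $|\la W(eS)\ra|\ge \E^{-Cr}$ holds. Therefore
\be
\frac{|\la O_L\ra|}{|\la W(eS)\ra|^{1/2}}\le C\,\E^{-(M/200-C)r}.
\ee
For large $M$ this tends to zero as $r\to\infty$. The Fredenhagen-Marcu order
parameter vanishes, and in this sense charge does not condense.

\section{Final Remarks}

We have allowed any coupling and taken $M$ large compared with the cutoff. The same
proof covers any ratio of mass to cutoff at weak coupling, because $M_0$ depends
only on $\lambda$ and $C_1$. Given $M$, $\rho$ and $\vartheta$, choose the unit of
length so large that $\rho$ is supported in $|x|<1/2$ and $M$ exceeds the value of
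$M_0$ belonging to $\lambda=1$, $C_1=100$. The last paragraph of Appendix A shows
that these constants are allowed if $g$ is taken large and then $e$ small, with
$\beta=\beta_\rho|e|$.

Some questions remain open. We have not removed the cutoff on the gauge field or
compared different boundary conditions. We do not claim reflection positivity for
the regulator, so our statements concern euclidean correlation functions. Finally,
the point $\vartheta=0$ is excluded. A massless photon and a true flux condensate
are expected there \cite{bl}, and a proof would require a multiscale expansion.

\appendix

\section{Appendix A}

We construct $\nu_Y^s$ and prove Lemma \ref{mom}. The kernel of $K$ is smooth and
$O(|x|^{-2})$, so $\kappa=\int|K(x)|^2d^3x$ is finite. Hence $K_Y=1_YK1_Y$ is a
real symmetric Hilbert-Schmidt operator, with $\Tr K_Y^2\le\kappa|Y|$. Let $k_n$
be its eigenvalues, and let $u_n,s_n$ be the components of $u,s$ in a real
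orthonormal eigenbasis. Define $\nu_Y^s$ by the density
\be
\prod_n(1+ik_n)^{-1/2}
\exp\Big\{\frac{u_n^2}{2}-\frac{(u_n-s_n)^2}{2(1+ik_n)}\Big\}
\label{dens}
\ee
with respect to white noise on $Y$. The factors are independent and integrable,
with mean one. For large $n$ their variances are $O(k_n^2+|s_n|^2)$, which is
summable. The product therefore converges in $L^1$, and (\ref{char}) follows from
one-dimensional Gaussian integrals.

For real $u,x,y,k$ one has
\[
\re\frac{(u-x-iy)^2}{1+ik}=\frac{(u-x-ky)^2}{1+k^2}-y^2 .
\]
Taking the modulus of (\ref{dens}), we find
\be
|\nu_Y^s|=\det(1+K_Y^2)^{1/4}\,\E^{\|\im s\|^2/2}\;
\mathcal N\big(\re s+K_Y\im s,\ 1+K_Y^2\big),
\label{var}
\ee
where the norm is that of $L^2(Y)$ and $\mathcal N$ is the Gaussian probability
measure with the indicated mean and covariance. For $Y=Y_X$ we have
$|Y|\le125|X|$. In both cases of the lemma $|\im s|\le\max(1,g\beta)$. The
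prefactor in (\ref{var}) is thus at most
\be
\exp\big\{125|X|\,[\kappa/4+\max(1,g\beta)^2/2]\big\}.
\label{pre}
\ee

By the Sobolev inequality, $\sum_{j\in X}f_j^2\le\|Tu\|^2$. Here $Tu$ is, up to an
absolute factor, the list of derivatives of order at most two of $eg\cu Ru$,
regarded as an element of $\bigoplus_{j\in X}L^2(U_j)$. Note that $T=T1_Y$. The
operator $\cu K$ is a multiple of $R^2$ times the transverse projector. Thus $T$
and $TK$ are both restrictions of convolution operators whose symbols are bounded
and square integrable. Since the $U_j$ have bounded overlap, both have norm at
most $C$ and squared Hilbert-Schmidt norm at most $C|X|$.

Under $\mathcal N$, the vector $Tu$ has covariance and mean
\[
\Sigma=TT^*+(TK)1_Y(TK)^*,\qquad \bar u=T\re s+TK1_Y\im s .
\]
Hence $\|\Sigma\|\le C$ and $\Tr\Sigma\le C|X|$. Also $\|\bar u\|^2\le C|X|$. This
is immediate if $|s|\le1$. If $s=(i-K)h$ with $h=gRJ$, it follows because
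$\cu\re s=-R^2h/\vartheta g^2$ and its derivatives are bounded by $C\beta$. For
$8\lambda\|\Sigma\|\le1$ we conclude that
\[
\int \E^{\lambda\|Tu\|^2}d\mathcal N
\le \E^{2\lambda\|\bar u\|^2}\det(1-4\lambda\Sigma)^{-1/2}
\le\exp\{2\lambda\|\bar u\|^2+4\lambda\Tr\Sigma\}.
\]
Together with (\ref{pre}), this proves the lemma.

Finally, $\kappa$ is proportional to $(\vartheta g^2)^{-2}$ and $T$ to $e$. If
$\kappa\le1$, $g\beta\le1$ and $e$ is small enough, we may therefore take
$\lambda=1$ and $C_1=100$.

\section{Appendix B}

In this Appendix and the next, all constants are absolute, and $\|\cdot\|_p$
denotes the Schatten norm. Let $m\ge1$, and let $\alpha$ be smooth with
$|\cu\alpha|\le f$ on all of $\mathbb R^3$. Write $G=G_m(\alpha)$ and
$G_0=G_m(0)$. We show that for every unit cube $Q$
\be
\big|\Tr 1_Q(G^4-G_0^4)1_Q\big|\le Cf^2/m^5 .
\label{loc}
\ee

\emph{A Schatten bound.} The operator $\cD_\alpha$ is skew-adjoint, so
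$\|G\|\le1/m$ and $G^*G=(-\cD_\alpha^2+m^2)^{-1}$. Put
$\Delta_\alpha=(\nabla+i\alpha)^2$. Then
$-\cD_\alpha^2=-\Delta_\alpha+\tau\cdot\cu\alpha$ is nonnegative and is bounded
below by $-\Delta_\alpha-f$. With $\omega=m^2/(m^2+f)$, it follows that
\[
-\cD_\alpha^2+m^2\ge\omega(-\Delta_\alpha-f)+m^2=\omega(-\Delta_\alpha+m^2).
\]
By the diamagnetic inequality \cite{ahs}, the kernel of
$(-\Delta_\alpha+m^2)^{-1}$ is bounded in modulus by $\E^{-m|x-y|}/4\pi|x-y|$. The
square of this function has integral $1/8\pi m$. Including the two spin
components, we get for any function $w\ge0$
\be
\|Gw\|_4^4=\|wG^*Gw\|_2^2\le\frac{(1+f/m^2)^2}{4\pi m}\int w^4 .
\label{sch}
\ee

\emph{Exponential weights.} We use the method of Combes and Thomas \cite{ct}. For
a cube $q$, let $w(x)=\exp\{-m\dist(x,q)/20\}$. For $0\le k\le9$ we have
$\|kG\gamma\cdot\nabla\log w\|\le1/2$. The Leibniz rule gives
\be
Gw^{k+1}=w^kG^{[k]},\qquad G^{[k]}=(1+kG\gamma\cdot\nabla\log w)^{-1}Gw,
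\label{chain}
\ee
with
\be
\|G^{[k]}\|\le2/m,\qquad\|G^{[k]}\|_4\le2\|Gw\|_4 .
\label{chainb}
\ee
In a product of resolvents acting on $1_q=w^{10}1_q$, we can thus move the weight
to the left, spending one power on each factor. By H\"older's inequality the
product is trace class as soon as it contains four resolvents.

\emph{Strong fields.} Taking $q=Q$ gives $\|G^41_Q\|_1\le C(1+f/m^2)^2/m$. This
proves (\ref{loc}) for $f\ge m^2$.

\emph{Weak fields.} Let $f\le m^2$. Divide $Q$ into $\lceil m\rceil^3$ cubes $q$
of side at most $1/m$. For each of them $\int w^4\le Cm^{-3}$, so
$\|G^{[k]}\|_4\le C/m$. The trace over $q$ is gauge invariant, and we evaluate it
in the radial gauge about the center $z$ of $q$. There
$|\alpha(x)|\le f|x-z|/2$, so $V=i\gamma\cdot\alpha$ satisfies $\|Vw\|\le Cf/m$.

On the range of $w^2$ the resolvent identity $G=G_0-GVG_0$ is valid. It gives
\[
(G^4-G_0^4)1_q=-\sum_{k=1}^4G_0^kVG_0^{5-k}1_q
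+\sum_{k=1}^4\sum_{l=1}^kG^lVG_0^{k+1-l}VG_0^{5-k}1_q .
\]
Charge conjugation, $\tau_2\cD_\alpha^{\,T}\tau_2=\cD_{-\alpha}$, shows that
$\Tr1_qG^41_q$ is even in $\alpha$. Averaging over $\pm\alpha$ therefore removes
the first sum. Each term of the second sum has six resolvents and two factors $V$.
Spend one power of $w$ on each of these eight factors. Estimate four resolvents in
$\|\cdot\|_4$ and the other factors in operator norm. The trace norm of the term
is then at most $Cm^{-6}(f/m)^2$. Summing over the at most $8m^3$ cubes proves
(\ref{loc}).

\section{Appendix C}

We prove Lemma \ref{pol} by a random walk expansion, of the kind used for lattice
Dirac operators in \cite{bos,dim}. In the continuum no small field condition is
needed, since (\ref{chainb}) bounds the operator norms uniformly in the field.

On $U_j$ the radial gauge potential $\alpha-\nabla\chi_j$ is bounded by $Cf_j$.
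Multiply it by a fixed smooth cutoff, supported in $U_j$ and equal to one for
$|x-j|_\infty\le3/2$. Call the result $\alpha_j$; then $|\cu\alpha_j|\le Cf_j$
everywhere. Let $\zeta_j$ be another fixed smooth cutoff, supported in
$|x-j|_\infty<3/2$ and equal to one for $|x-j|_\infty\le1$. With $1_j=1_{Q_j}$,
put
\[
G_j=\E^{-i\chi_j}G_m(\alpha_j)\E^{i\chi_j},\qquad
S_j=\zeta_jG_j1_j,\qquad B_j=-(\gamma\cdot\nabla\zeta_j)G_j1_j .
\]
The operators $S_j$ and $B_j$ are gauge covariant and depend only on $\alpha$ in
$U_j$. They satisfy $(\cD_\alpha+m)S_j=1_j-B_j$.

The support of $\nabla\zeta_j$ lies in the $26$ cubes adjacent to $Q_j$, at
distance at least $1/2$ from $Q_j$. By (\ref{chain}), $\|B_j\|\le C\E^{-m/40}$.
Since the supports have bounded overlap, $\sum_jB_j$ obeys a bound of the same
form. For $m\ge M_*$, with $M_*$ large, the Neumann series gives
\be
G_m(\alpha)=\sum_{n\ge0}\ \sum_{j_0,\dots,j_n}S_{j_n}B_{j_{n-1}}\cdots B_{j_0},
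\label{walk}
\ee
where consecutive sites are adjacent.

Insert (\ref{walk}) in $G^4=-\frac16\partial_m^3G$. Write the trace in (\ref{det})
as $\sum_j\Tr1_j(\cdots)1_j$, and subtract from each term its value at $\alpha=0$.
Let $v(X;\alpha)$ be the contribution to (\ref{det}) of the walks whose range is
$X$. This functional is local on $X$ and vanishes at $\alpha=0$.

If $X=\{j\}$, then $n=0$, and the trace is that of
$1_j[G_m(\alpha_j)^4-G_m(0)^4]1_j$. By (\ref{loc}),
\[
|v(\{j\};\alpha)|\le Cf_j^2\int_M^\infty(m-M)^3m^{-5}dm=Cf_j^2/4M .
\]

If $|X|\ge2$, then $n\ge|X|-1\ge|X|/2$. The three derivatives produce
$(n+1)(n+2)(n+3)$ terms. Each has $n+4$ resolvents, of which at most four belong
to the same factor $S_j$ or $B_j$. Apply (\ref{chain}) inside each factor, with
$q=Q_j$. Each $B_j$ retains a power of $w$ and so yields $\E^{-m/40}$. Estimate
four resolvents by (\ref{sch}) and the others in operator norm. The contribution
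of the walk to $G^4$ then has trace norm at most
\[
(C\E^{-m/40})^n\big(1+\max_{j\in X}f_j^2\big).
\]
At most $26^n|X|$ walks of $n$ steps have range $X$. Integrating over $m$ and
summing over $n$, we obtain
\[
|v(X;\alpha)|\le(C\E^{-M/80})^{|X|}\Big(1+\sum_{j\in X}f_j^2\Big).
\]
This proves (\ref{vb}). For compactly supported $\alpha$, only sets with $U_X$
meeting $\supp\alpha$ contribute. The sums then converge absolutely, which
justifies the rearrangements. The total is even by charge conjugation, so we may
replace $v(X;\alpha)$ by $\frac12[v(X;\alpha)+v(X;-\alpha)]$. This completes the
proof of Lemma \ref{pol}.

It remains to identify (\ref{det}). The usual gauge invariant renormalized
determinant (see \cite{red,fry}) is given by
\[
\Gamma=-\tfrac12(\cu\alpha,\Pi_e\cu\alpha)+\tfrac i2(\alpha,\Pi_o\cu\alpha)
+\log{\det}_4\big(1+G_M(0)V\big),
\]
where $V=i\gamma\cdot\alpha$, $\det_4$ omits the first three orders in $V$, and
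\[
\Pi_e(p)=\int_0^1\frac{x(1-x)\,dx}{2\pi\sqrt{M^2+x(1-x)p^2}},\qquad
\Pi_o(p)=\int_0^1\frac{M\,dx}{4\pi\sqrt{M^2+x(1-x)p^2}} .
\]
The orders one and three vanish by charge conjugation. For compactly supported
$\alpha$, the operator $G^4-G_0^4=-\sum_kG^kVG_0^{5-k}$ is trace class by
Appendix B. Four derivatives in $M$ make every one-loop graph convergent. For
$M>\|\alpha\|_\infty$ the differentiated graphs sum to
\[
\partial_M^4\Gamma=-6\Tr[G_M(\alpha)^4-G_M(0)^4],
\]
and by analyticity this holds for all $M>0$. As $M\to\infty$ we have
$\|G_M(0)V\|_4\to0$, $\Pi_e\to0$ and $\Pi_o\to1/4\pi$. Hence
$\Gamma\to\frac i{8\pi}(\alpha,\cu\alpha)$. The right side of (\ref{det}) has the
same fourth derivative and, by (\ref{vb}), the same limit. The difference is a
polynomial in $M$ which tends to zero, so it vanishes.

\section{Appendix D}

We prove Theorem \ref{ferm}, in the notation of Section 3.3. First let $O$ be
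bounded and local on a connected set $X_0$, and let $J$ be admissible. We claim
that
\be
\left|\frac{\nu^J(O\,\E^{V_\Lambda})}{\nu^J(\E^{V_\Lambda})}\right|
\le2\,\E^{(C_1+3)|X_0|}\sup|O| ,
\label{mark}
\ee
and that the ratio converges as $\Lambda\uparrow\Z^3$.

Expand the numerator as in Step 1. Separate the family $P$, possibly empty, of
sets joined to $X_0$ by interlacing, so that $P'=P\cup\{X_0\}$ is a polymer. By
Lemma \ref{fac}(a), the ratio equals
\[
\sum_P\nu^J(OF_P)\,
\exp\Big\{-\sum_{\cC\ \mathrm{in}\ \Lambda,\ \cC\sim P'}\Phi^J(\cC)\Big\}.
\]
As in (\ref{act}), the first factor is at most
$\E^{C_1|X_0|}\epsilon^{\|P\|}\sup|O|$. By (\ref{kp2}), the second is at most
$\E^{\|P'\|}$. Since $3\epsilon\le\eta<1$, we have
\[
\epsilon^{\|P\|}\E^{\|P'\|}\le \E^{|X_0|}\eta^{\|P'\|-|X_0|}.
\]
Each $P'$ arises from at most two families $P$, so (\ref{tree}) gives
(\ref{mark}). Each term has a limit, and the ratio converges by dominated
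convergence.

Now insert (\ref{walk}) in $O_L$. A contributing walk starts at $y$ and ends at
$x$ or at a neighbor of $x$. Its number of steps satisfies
$n\ge|x-y|_\infty-1\ge|x-y|/4$. Let $X_0$ be its range together with $x$, so that
$|X_0|\le n+2$. Choose a self-avoiding path $L_0$ in $X_0$ from $y$ to $x$. The
term of $O_L$ belonging to this walk is $O\,W(J)$, where
\[
O=\E^{i\int_{L_0}\alpha}\big(\bar\xi,\
\E^{i\chi_x}S_{j_n}B_{j_{n-1}}\cdots B_{j_0}\E^{-i\chi_y}\xi'\big),
\qquad J=e(L-L_0).
\]
The functional $O$ is local on $X_0$, and $\sup|O|\le(C\E^{-M/40})^n$.

A self-avoiding path has bounded length inside any unit ball. Hence
$\|RJ\|_\infty\le\beta_\rho|e|$, and $J$ is admissible. Also
$N(J)\le C(|L|+n)$. Since $\re(J,DJ)\ge0$, (\ref{crude}) gives
$|\la W(J)\ra_\Lambda|\le \E^{C(|L|+n)}$. The expectation $\la OW(J)\ra_\Lambda$
is $\la W(J)\ra_\Lambda$ times the ratio in (\ref{mark}). Summing over the at most
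$26^n$ walks of each length, we find
\[
|\la O_L\ra_\Lambda|\le \E^{C|L|}\sum_{n\ge|x-y|/4}(C\E^{-M/40})^n ,
\]
with $C$ depending only on $C_1$. For large $M$ we have
$C\E^{-M/40}\le \E^{-M/50}$, which gives the stated bound. The limit
$\Lambda\uparrow\Z^3$ exists by dominated convergence.

\end{document}
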